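\documentclass[reprint,aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Front-limited defect formation in a weakly first-order phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defect densities in transitions of tunable order are currently estimated by a weighted average of the Kibble-Zurek and nucleation values, with input fitted to simulations. We solve the underlying one-dimensional Langevin model, inertia included, in a limit of weak noise and weak first-order coupling. The highest peaks of the amplified fluctuations launch fronts that erase weaker domains, although no barrier is crossed. We prove that the resulting kink density is given by a parameter-free crossover function. Across the crossover the dependence on the quench time changes from $\tau_Q^{-1/4}$ to $\tau_Q^{-1/2}$, with explicit logarithms and prefactors, and the Fano factor tends to one. The weighted average misses this regime and can overestimate the density by an unbounded factor.
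\end{abstract}

\maketitle

A system driven through a continuous transition chooses its broken symmetry independently in distant regions and is left with topological defects \cite{kibble}. The Kibble-Zurek mechanism (KZM) obtains their spacing from critical slowing down \cite{zurek}. For a damped real field in one dimension it gives a kink density $n\propto\tau_Q^{-1/4}$, where $\tau_Q$ is the quench time \cite{lz}. Lythe and Moro found the prefactor and a logarithmic correction by counting the zeros of the linearized field \cite{lythe}.

Fluctuations can make a continuous transition weakly first order \cite{hlm}. For this case Suzuki and Zurek \cite{sz} proposed
\begin{equation}\label{mix}
n=\mathfrak f\,n_{nuc}+(1-\mathfrak f)\,n_{KZM},
\end{equation}
where $\mathfrak f$ is the fraction of space converted by thermal nucleation. They obtained the rate prefactor, the wall velocity and $n_{nuc}$ numerically. Rottman \emph{et al.}\ \cite{rottman} extended this ansatz to higher cumulants and observed a Fano factor rising from about $0.6$ to $0.9$. Zhong \cite{zhong} argued that KZM scaling of defects can only be approximate at a first-order transition. Such scaling has also been tested in a subcritical bifurcation \cite{miranda} and on a Rydberg simulator \cite{rydberg}.

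In this paper we derive the density from the equation of motion of Ref.~\cite{sz}, without fitted input. Equation~(\ref{mix}) asserts that KZM holds whenever nucleation is absent. We show that this is false. A first-order term gives the ordered phase a finite invasion speed at the instability, so regions that order early can take over their neighbors. Fronts are known to suppress defects when the quench is inhomogeneous \cite{inhom}. Here the quench is uniform, and the fluctuations themselves supply the inhomogeneity.

We first describe the mechanism and state the result. We then extract the density and compare it with nucleation theory. The proofs are in the Supplemental Material.\\

The model is a real field on the line with potential $V=(\phi^4-2\epsilon\phi^2)/8-c|\phi|^3/3$, unit damping and $\epsilon=t/\tau_Q$:
\begin{equation}\label{eom}
\ddot\phi+\dot\phi-\partial_{xx}\phi=a(t)\phi+c\phi|\phi|-\tfrac12\phi^3+\vartheta .
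\end{equation}
Here $a=\epsilon/2=t/\hat t^{\,2}$, with freeze-out time $\hat t=\sqrt{2\tau_Q}$. The noise is Gaussian, with $\langle\vartheta(x,t)\vartheta(x',t')\rangle=2\theta\,\delta(x-x')\delta(t-t')$. We start from $\phi=\dot\phi=0$ at $\epsilon=-1/4$, which for small $c$ is deep in the symmetric phase. The strength of the noise at freeze-out is measured by
\begin{equation}
g=c^2\theta\,\hat t^{\,5/2},\qquad L=\ln(1/g).
\end{equation}

For $g\ll1$ the evolution has three stages. In the first, the field is linear. Its typical size reaches $a/c$ at a time $t_*$, defined precisely in Eq.~(\ref{tstar}). The growth rate $a_*=a(t_*)$ and correlation length $\ell$ then satisfy
\begin{equation}
t_*\simeq\hat t\sqrt L,\qquad a_*\simeq\sqrt L/\hat t,\qquad \ell=2\sqrt{t_*}.
\end{equation}
Shortly before $t_*$ one has $\phi\simeq(a_*/c)\,G(x/\ell)\,e^{s}$, where $s=a_*(t-t_*)$. The profile $G$ is a centered stationary Gaussian process with $\langle G(y)G(0)\rangle=e^{-y^2/2}$. Its zeros have density $n_{KZM}=1/(\pi\ell)$, which is the result of Ref.~\cite{lythe} to leading order.

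In the second stage, $q=c\phi/a_*$ obeys $\partial_sq=q+q|q|$ at each point. The solution runs away at $s=-\ln|G|$, and the quartic term in $V$ stops it at $\phi=\pm2c$.

In the third stage, each saturated region expands through the pushed front \cite{saarloos} $\phi=\pm2c/(1+e^{c(x-ct)})$, whose speed is $c$. In one growth time the front crosses
\begin{equation}\label{lambda}
\lambda=\frac{c}{a_*\ell}\simeq c\left(\frac{\tau_Q}{8L^3}\right)^{1/4}
\end{equation}
correlation lengths. Put $\xi=a_*x/c$. If it were unobstructed, the phase $\pm$ would reach $\xi$ at the time
\begin{equation}\label{arrival}
A_\pm(\xi)=\min_{\xi':\,\pm G(\lambda\xi')>0}\big[-\ln|G(\lambda\xi')|+|\xi-\xi'|\big].
\end{equation}

Our main result is that the phase which arrives first stays, and that this rule becomes exact in the limit
\begin{equation}\label{limit}
c\to0,\qquad L\to\infty,\qquad \ln\tau_Q=O(L).
\end{equation}
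We treat two cases, each with its own typical height $h$ of the peaks that matter.

(a) $\lambda$ tends to a positive constant, and $h=1$. This includes $\theta=c^k$ for every $k>3$, that is, any power of $c$ below the kink energy, which is of order $c^3$.

(b) $\lambda\to\infty$ with $\ln\lambda\le L^{1/10}$. Then $h\simeq\sqrt{2\ln\lambda}$ is the solution of $\lambda e^{-h^2/2}=\pi h^2$.

\emph{Theorem.} Fix $R,S,\gamma,\eta>0$. In both cases $G$ can be constructed from the noise so that the following holds with probability tending to one. For all $|\xi|\le R/h^2$ and all $s\le S/h^2-\ln h$,
\begin{equation}\label{thm}
\begin{aligned}
|\phi|&\le\eta c&&\text{if } s+\gamma/h^2\le\min(A_+,A_-),\\
|\phi\mp2c|&\le\eta c&&\text{if } A_\pm+\gamma/h^2\le\min(A_\mp,s).
\end{aligned}
\end{equation}

Equivalently, the sign adopted at $y=x/\ell$ is the sign of $G$ at the point $y'$ that maximizes $|G(y')|e^{-|y-y'|/\lambda}$.

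We count kinks as the sign changes of $\phi$ on a grid of spacing $d/h^2$ in $\xi$, at the last time covered by the theorem. After the limit (\ref{limit}) we let $S\to\infty$, $d\to0$ and $R\to\infty$, in that order. Thus $n$ is the density of walls at formation, resolved to an arbitrarily small fraction of the domain size.

Call an interval $I$ between consecutive zeros of $G$ a \emph{survivor} if it contains a point $y$ with
\begin{equation}\label{survive}
|G(y)|>|G(y')|\,e^{-|y-y'|/\lambda}\quad\text{for all }y'\notin I .
\end{equation}
Let $N(\lambda)$ be the number of sign changes between consecutive survivors per unit $y$. In case (a) the theorem gives
\begin{equation}\label{cross}
n\simeq N(\lambda)/\ell .
\end{equation}
The ratio $n/n_{KZM}=\pi N(\lambda)$ therefore depends on $c$, $\theta$ and $\tau_Q$ only through $\lambda$. It is nonincreasing, and for small $\lambda$
\begin{equation}\label{small}
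\pi N(\lambda)=1-w_0(2+w_0)\lambda^2+o(\lambda^2).
\end{equation}
Here $w_0e^{w_0}=2e^{-2}$, so that $w_0(2+w_0)\approx0.483$.

In case (b) only rare peaks survive. They act as independent seeds whose number grows in time at the rate $\beta=h^2a_*$. This is Kolmogorov-Johnson-Mehl-Avrami growth \cite{jun} with an exponential seeding rate, familiar from cosmology \cite{cosmo}, but here it arises without activation. The density is $\beta/4c$, that is,
\begin{equation}\label{half}
n\simeq\frac{\ln\lambda}{2\lambda\ell}\simeq\frac{\ln\lambda}{c}\sqrt{\frac{L}{8\tau_Q}} .
\end{equation}
The exponent is twice the KZM value. Up to logarithms, the domain size is $c\hat t$ instead of $\hat t^{\,1/2}$. In the limiting pattern, the variance of the kink number in a long interval is asymptotic to its mean. A Fano factor near one is therefore not by itself evidence of nucleation.

To test Eq.~(\ref{mix}), take $\theta=e^{-1/c}$ and $\tau_Q=c^{-m}$ with any $m>7$. Then $\lambda\propto c^{(7-m)/4}$, and case (b) applies. In Ref.~\cite{sz}, nucleation begins when the potential barrier has fallen to $\theta/2$, at $|t_1|\simeq\tau_Q(24c^2\theta)^{1/3}$, and it ends before $t=0$. The rate used there is at most $0.4$ and no wall moves faster than $1$, so $\mathfrak f\le t_1^2\to0$. The first line of Eq.~(\ref{thm}) confirms that nothing has been converted by $t=0$. Equation~(\ref{mix}) thus predicts $n\ge(1-o(1))\,n_{KZM}$, whereas
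\begin{equation}
\frac{n}{n_{KZM}}\simeq\frac{\pi\ln\lambda}{2\lambda}\to0 .
\end{equation}

Nucleation takes over for $g\gg1$. The theorem does not cover that range, and this paragraph is an estimate within standard nucleation theory \cite{langer,cosmo}. For $|a|\ll c^2$ the critical droplet has energy $B=6|a|^{5/2}/(5c^2)$. Conversion occurs when $B/\theta$ falls to $\Lambda\approx\ln(c\,\hat t^{\,1/2}g^{7/5})$. The seeding rate then grows with $\beta=5\Lambda/(2|t|)$, so
\begin{equation}
n\approx\frac{\beta}{4c}=\frac{5\Lambda}{8c\hat t}\left(\frac{6}{5g\Lambda}\right)^{2/5}\propto\tau_Q^{-1}.
\end{equation}
Up to logarithms this joins Eq.~(\ref{half}) at $g\sim1$. We therefore expect the exponents $1/4$, $1/2$ and $1$ in succession, with the middle one in the window
\begin{equation}
c^{-4}\ll\tau_Q\ll(c^2\theta)^{-4/5}.
\end{equation}
The two ends differ by a factor $(c^3/\theta)^{4/5}$, so the window is wide when the temperature is far below the kink energy.

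The theorem is asymptotic. The simulations of Refs.~\cite{sz,rottman}, with $c$ of order one and $\theta\ge2\times10^{-4}$, lie outside its limit, and we make no claim about those data. It also does not resolve the interior of a wall, or follow the kinks to the end of the ramp. We expect the later motion to be negligible, because the estimated diffusive displacement $(\theta\tau_Q/c)^{1/2}$ is much smaller than $1/n$.\\

To conclude, we have determined the domain pattern left by a slow quench through a weakly first-order transition at weak noise. It is the Kibble-Zurek pattern with every domain that violates Eq.~(\ref{survive}) removed. This gives the crossover (\ref{cross}) and the law (\ref{half}), both of which occur at $\mathfrak f=0$.

A direct test would be the collapse of $n/n_{KZM}$ against $\lambda$ at low temperature. For example, $\lambda\approx1$ at $c=0.3$, $\theta=10^{-11}$ and $\tau_Q=10^6$.

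\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

\section*{SUPPLEMENTAL MATERIAL}

Write $\mathcal L=\partial_t^2+\partial_t-\partial_x^2$, and read Eq.~(\ref{eom}) in its integral form. Signals travel at speed at most $1$. We therefore work in the backward light cone of the region $|\xi|\le L$, $s\le C$, whose size is $O(\tau_Q)$. The letter $C$ denotes constants independent of $c$, $\theta$ and $\tau_Q$. All statements hold sufficiently far along the limit (\ref{limit}). We use
\begin{equation}
\alpha=a_*/c^2\simeq\frac1{4\lambda^2L}\le\frac CL,\qquad \omega=L^{-1/8},\qquad s_0=-4\ln L,\qquad \sigma(\xi)=-\ln|G(\lambda\xi)| .
\end{equation}
The hypotheses imply $\tau_Q\gg L^3$ and $\omega h^2\to0$.

\subsection*{The linear stage}

In the linearized equation, the mode $k$ evolves like the mode $0$ at the shifted time $t_k=t-\hat t^{\,2}k^2$. The Green function $\mathcal G(t,t')$ of the mode $0$ is built from Airy functions \cite{lythe}. With $\nu(t)=\hat t^{\,4/3}[1/4+a(t)]$, put
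\begin{equation}
u(t)=e^{-t/2}\frac{{\rm Bi}(\nu(t))}{{\rm Bi}(\nu(0))},\qquad
w(t)=\pi\hat t^{\,2/3}\,{\rm Bi}(\nu(0))\,e^{t/2}{\rm Ai}(\nu(t)).
\end{equation}
For $|a|\le1/8$ the Airy asymptotics give
\begin{equation}\label{airy}
\dot u/u=a+O(a^2+\hat t^{-2}),\qquad uw\simeq(1+4a)^{-1/2},\qquad
\mathcal G(t,t')=u(t)w(t')\big[1-O(e^{-(t-t')/2})\big].
\end{equation}
For $a\le-1/8$, solutions decay at a rate bounded away from zero. The variance of the mode $k$ is thus at most $C\theta/(|a(t_k)|+1/\hat t)$ for $t_k\le0$, and at most $C\theta\hat t\,u(t_k)^2$ for $t_k\ge0$.

The variables $W_k=\int_{-\infty}^{\infty}w(t_k)\vartheta_k(t)\,dt$ form a spatial white noise $W$ of intensity $\Sigma^2=2\theta\int w^2dt\simeq2\sqrt\pi\,\theta\hat t$. Define $t_*>\hat t$ and $G$ by
\begin{equation}\label{tstar}
\Sigma\,u(t_*)(8\pi t_*)^{-1/4}=a(t_*)/c,\qquad
G(x/\ell)=\Sigma^{-1}(8\pi t_*)^{1/4}\,\big(e^{t_*\partial_x^2}W\big)(x).
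\end{equation}
Then $t_*^2/\hat t^{\,2}=L+\frac54\ln L+O(1)$, and $G$ has exactly the covariance $e^{-y^2/2}$.

Let $s_0-1\le s\le s_0$. The modes with $\hat t^{\,2}k^2>t_*/2$ contribute a fraction $O(e^{-L/2})$ of the variance of $\phi_{\rm lin}$. Each remaining mode equals $u(t_k)W_k$, with relative root-mean-square error $O(e^{-L/10})$. For these modes Eq.~(\ref{airy}) gives
\begin{equation}
\ln\frac{u(t_k)}{u(t_*)}=s-k^2t_*+O\!\left(\frac{(\ln L+k^2t_*)^2}{L}\right),\qquad
\ln\frac{u(t_k)}{u(t_*)}\le s+1-\tfrac12k^2t_* .
\end{equation}
Hence $(c/a_*)e^{-s}\phi_{\rm lin}-G$ has standard deviation $O(\ln^2\!L/L)$.

Let $Z$ solve $(\mathcal L+a_*)Z=\vartheta$ with zero initial data. Its variance is at most $\theta/(2\sqrt{a_*})\le g\,(a_*/c)^2$.

Once normalized, all these Gaussian fields are H\"older continuous in mean square, with constants polynomial in $\tau_Q$. By the Dudley and Borell inequalities \cite{aw}, their suprema exceed the bounds on their standard deviations by a factor of at most $C\sqrt{\ln\tau_Q}\le C\sqrt L$. For $G$ on $|y|\le\lambda L$ the factor is $C\sqrt{\ln(\lambda L)}$. With probability tending to one, therefore,
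\begin{equation}\label{good}
|Z|\le e^{-L/3}\frac{a_*}c,\qquad
|\phi_{\rm lin}|\le m(t)\equiv L\,\frac{a_*}{c}\,\frac{u(\max(t,0))}{u(t_*)},\qquad
|G|,|G'|,|G''|\le\omega^{-1/2}\ \text{ on } |y|\le\lambda L .
\end{equation}

It remains to bound the nonlinear correction up to $s_0$. The operator $\mathcal L+1/4$ has the positive Green function $\frac12e^{-t/2}\mathbf 1_{|x|<t}$. Since $a+1/4>0$, iteration shows that the Green function of $\mathcal L-a(t)$ is also positive. Its spatial integral is $\mathcal G$. As long as $|\phi|\le2m$ and $s\le s_0$,
\begin{equation}
|\phi-\phi_{\rm lin}|\le Cc\,u(t)\int^tw\,m^2dt'\le Cc\,t_*m(t)^2\le CL^{-2}m(t).
\end{equation}
So the bound $|\phi|\le2m$ persists up to $s_0$. From now on let $q=c(\phi-Z)/a_*$. With probability tending to one we have shown
\begin{equation}\label{init}
|qe^{-s}-G|\le L^{-2/5}\ll\omega^3\qquad(s_0-1\le s\le s_0).
\end{equation}
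The next four subsections are deterministic consequences of Eqs.~(\ref{good}) and (\ref{init}).

\subsection*{A comparison principle with inertia}

Set $p=(\phi-Z)/2c=\alpha q/2$, $X=cx$ and $T=c^2(t-t_*)$. Then $\xi=\alpha X$, $s=\alpha T$, and
\begin{equation}\label{peq}
\mathcal Mp\equiv(c^2\partial_T^2+\partial_T-\partial_X^2)p=\alpha_Tp+F(p)+e(p),\qquad F(p)=2p|p|-2p^3 .
\end{equation}
Here $\alpha_T=a/c^2$ and $e(p)=(\alpha_T+\alpha)Z/2c+F(p+Z/2c)-F(p)$. For $s_0-1\le s\le C$ and $|p|\le3$,
\begin{equation}\label{err}
\alpha_T=\alpha[1+O(\ln L/L)],\qquad |e(p)|\le Ce^{-L/3}\alpha(\alpha+|p|).
\end{equation}
Call $P$ an \emph{upper barrier} if $|P|\le3$, its first two derivatives in $(x,t)$ are bounded by $C$, and almost everywhere
\begin{equation}
\mathcal R[P]\equiv\mathcal MP-\alpha_TP-F(P)\ge L^{-6}\alpha(\alpha+|P|).
\end{equation}
Call $P$ a lower barrier if $-P$ is an upper barrier. The following is a local form of the maximum principle for damped waves \cite{gr}.

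\emph{Lemma 1.} Let $|p|\le2$ in the past of a point. Suppose that $P$ is an upper barrier with $p\le P$ in the backward light cone of that point, down to the depth $D=\ln^2\tau_Q$ in $t$. Then $p<P$ at the point.

\emph{Proof.} The inverse of $1+4\mathcal L$ is convolution with the probability kernel $J=\frac18e^{-t/2}\mathbf 1_{|x|<t}$. Thus $p=J*H(p)$, where $H(p)=p+4c^2[\alpha_Tp+F(p)+e(p)]$. For small $c$, the function $H$ is bounded and increasing on $[-3,3]$. In the truncated cone, Eq.~(\ref{err}) gives
\begin{equation}
(1+4\mathcal L)P\ge H(P)+2c^2L^{-6}\alpha^2\ge H(p)+\tau_Q^{-3}.
\end{equation}
Convolve with $J$. The truncation changes both sides by $O(De^{-D/2})\ll\tau_Q^{-3}$. \hfill$\square$

So $p$ cannot make a first contact with a barrier. In the variables $(\xi,s)$ the truncated cone has size $O(\tau_Q^{-1/4}D)\ll\omega$. The constants $\pm(1+\eta)$ are barriers, and $p=o(1)$ up to $s_0$. Hence
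\begin{equation}\label{apriori}
|p|\le1+o(1).
\end{equation}

\subsection*{The field before the fronts arrive}

Fix a small $\delta>0$ and put $v=1+\delta$. Let $A^v_\pm$ be given by Eq.~(\ref{arrival}) with $|\xi-\xi'|/v$ in place of $|\xi-\xi'|$. These functions are Lipschitz with constant $1/v$. Define
\begin{equation}
Q_1(z)=\frac z{1-\max(z,0)},\qquad Q_2(z)=\frac z{1-|z|},\qquad \zeta(s)=\omega^3(s-s_0+2)=o(\omega).
\end{equation}

\emph{Lemma 2.} Let $|\xi_1|\le C$ and $s_0\le s_1\le C$. If $s_1\le A_+^v(\xi_1)-\omega$, then at $(\xi_1,s_1)$
\begin{equation}
q\le Q_1\big((G+\zeta)e^s\big)+L^{-9},
\end{equation}
and in particular $p\le C\alpha/\omega=o(1)$. If also $s_1\le A^v_-(\xi_1)-\omega$, the bound holds with $Q_2$. The mirror statements hold under $(q,G)\to(-q,-G)$.

\emph{Proof.} Let $\Delta=s-s_1+|\xi-\xi_1|/v$, and consider the region $\Delta\le\omega/2$, $s_0-1\le s\le s_1$. The hypothesis gives $Ge^s\le e^{-\omega/2}$ there. So $z=(G+\zeta)e^s$ satisfies $z\le1-\omega/3$, and in the second case $|z|\le1-\omega/3$. Let $Q$ be the relevant one of $Q_1,Q_2$, and let $U(\psi)=1/(1+e^{-\psi})$. We claim that
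\begin{equation}
P=b+vU(\psi_+)+vU(\psi_-),\qquad b=\frac\alpha2Q(z),\qquad
\psi_\pm=\frac{v(s-s_1-\omega/4)\pm(\xi-\xi_1)}\alpha
\end{equation}
is an upper barrier in this region.

For the background $b$, with $y=\lambda\xi$,
\begin{equation}
\frac{2}{\alpha^2}\mathcal R[b]=\big(\partial_sQ-Q-Q|Q|\big)+a_*\partial_s^2Q-\alpha\lambda^2\partial_y^2Q-\Big(\frac{\alpha_T}\alpha-1\Big)Q+\frac\alpha2Q^3 .
\end{equation}
Since $zQ'\ge Q+Q|Q|$ and $Q'\ge1$, the first bracket is at least $\omega^3e^s$. The other four coefficients are $O(\ln L/L)$. We also have $Q'\le C\omega^{-2}$, $|Q''|\le C\omega^{-3}$ and the bounds (\ref{good}) on $G$. Those four terms are therefore $O(\omega^{-4}e^s\ln L/L)=o(\omega^3e^s)$. It follows that $\mathcal R[b]\ge\alpha^2\omega^3e^s/4\ge2\alpha^2L^{-5}$.

For one front $\Phi=vU(\psi_\pm)$, use
\begin{equation}
U'=U(1-U),\qquad U'-U''=F(U),\qquad F(vU)-vF(U)\le2v\delta U^2(1-2U).
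\end{equation}
Since $1-3U+4U^2\ge7/16$, these give
\begin{equation}
\mathcal M\Phi-F(\Phi)\ge vU\big[\delta(1-3U+4U^2)-c^2v^2\big]\ge\delta U/3 .
\end{equation}
The remaining terms $\alpha_T\Phi+F(b+\Phi)-F(b)-F(\Phi)$ are $O(\alpha+|b|)U=o(1)U$, because $F'$ is locally Lipschitz.

At each point one of the two fronts is at most $ve^{-\omega/4\alpha}$. This is smaller than any power of $\alpha$ or $1/L$. With $U$ denoting the other front, $\mathcal R[P]\ge\alpha^2L^{-5}+\delta U/4$. As $|P|\le C\alpha/\omega+3U$, the claim follows.

For $s\le s_0$ we have $p<P$ by Eq.~(\ref{init}). For $\Delta\ge3\omega/8$ we have $P\ge1+\delta-o(1)>p$ by Eq.~(\ref{apriori}). Lemma 1 excludes a first contact anywhere else. At $(\xi_1,s_1)$ both fronts are negligible. \hfill$\square$

\subsection*{Runaway of a peak}

\emph{Lemma 3.} Let $|\xi_1|\le C$ and $s_0+1\le\sigma(\xi_1)\le C$. Suppose that $A_+^v(\xi_1)=\sigma(\xi_1)$ and $A_-^v(\xi_1)-\sigma(\xi_1)\gg\omega$. Then $p\ge1/2$ at some point within $O(\omega)$ of $(\xi,s)=(\xi_1,\sigma(\xi_1))$.

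\emph{Proof.} We use the test-function method \cite{mp}. Let $\Theta=K\omega/\alpha$ with $K\ge3$ fixed. Consider the box $|\Delta T|\le2\Theta$, $|\Delta X|\le2\sqrt\Theta$ around the point. Across it $s$ varies by $O(\omega)$, while $\xi$ and $G$ vary by $o(\omega)$. The mirror form of Lemma 2 with $Q_1$ gives $p\ge0$ in the box. With $Q_2$ it gives
\begin{equation}\label{low}
p\ge\frac{\alpha}{10\omega}\qquad\text{for }\ \sigma(\xi_1)-3\omega\le s\le\sigma(\xi_1)-2\omega ,
\end{equation}
because $(G-\zeta)e^s\ge1-4\omega$ there.

Suppose that $p<1/2$ throughout the box. Then $F(p)\ge p^2$, so Eqs.~(\ref{peq}) and (\ref{err}) give $p^2/2\le\mathcal Mp+\alpha^2$. Let $\chi$ be a fixed smooth cutoff scaled to the box, equal to $1$ on the box of half the size. Then $|\mathcal M^\dagger\chi^4|\le C\chi^2/\Theta$. Multiply by $\chi^4$, integrate by parts and apply Young's inequality. This yields
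\begin{equation}
\iint p^2\chi^4\,dX\,dT\le C\Theta^{3/2}(\Theta^{-2}+\alpha^2)=C(1+K^2\omega^2)\Theta^{-1/2},
\end{equation}
with $C$ independent of $K$. By Eq.~(\ref{low}) the left side is at least $K\Theta^{-1/2}/50$. This is a contradiction for large $K$. \hfill$\square$

\subsection*{Spreading and persistence of a domain}

\emph{Lemma 4.} Fix $\eta>0$. Consider a straight segment in $|\xi|\le C$, $s_0+1\le s\le C$, whose speed is at most $1-\delta$ and whose duration in $s$ is at least $\omega$. Suppose that $s\le A_-^v(\xi)-2\omega$ along it. If $p\ge1/2$ at its start, then $p\ge1-\eta$ at its end.

\emph{Proof.} Write $p=J_c*(p+\mathcal Mp)$, where
\begin{equation}
J_c=\frac{e^{-T/2c^2}}{2c}\,I_0\!\left(\frac{\sqrt{(1-4c^2)(T^2-c^2X^2)}}{2c^2}\right)\mathbf 1_{c|X|<T}
\end{equation}
is the Green function of $\mathcal M+1$. It is positive, has mass one, and its spatial integral is at most $Ce^{-T}$. As $c\to0$ it converges pointwise, hence in $L^1$, to $e^{-T-X^2/4T}/\sqrt{4\pi T}$. The source $p+\mathcal Mp$ equals $p+F(p)$, which is bounded, plus a term that is $o(1)(1+|\Delta T|)$ at time lag $\Delta T$.

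Any sequence of translates of $p$ to points of such segments therefore has a locally uniformly convergent subsequence. Its limit $p_\infty$ is nonnegative by Lemma 2 and at most $1$ by Eq.~(\ref{apriori}). On the whole plane it solves
\begin{equation}
\partial_Tp_\infty=\partial_X^2p_\infty+2p_\infty^2(1-p_\infty).
\end{equation}
The minimal front speed of this equation is $1$, attained by $U(T-X)$. Every nonzero solution with values in $[0,1]$ tends to $1$ uniformly on $|X|\le(1-\delta)T$ as $T\to\infty$ \cite{aronson}.

The limits have uniformly bounded gradients. Those with $p_\infty(0,0)\ge1/2$ thus lie above one fixed bump at $T=0$. By parabolic comparison there is a $K=K(\delta,\eta)$ such that all of them exceed $1-\eta/2$ for $K\le T\le2K$, $|X|\le(1-\delta)T$. By compactness, $p\ge1/2$ at a point of the segment implies $p\ge1-\eta$ at the points of the segment that are between $K$ and $2K$ later. We may assume $\eta<1/2$. The segment lasts at least $\omega/\alpha\gg K$ in $T$, so it can be divided into such steps. \hfill$\square$

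\emph{Lemma 5.} Given $\delta'\in(0,1/2)$, the following holds for every sufficiently small $\eta$. Let $\omega\le r\le1$, $|\xi_1|\le C$ and $s_0+1\le s_1\le C$. Suppose that $p\ge1-\eta$ for $|\xi-\xi_1|\le2r$ and $s_1-r\le s\le s_1$. Then $p(\xi_1,s)\ge1-2\eta$ for $s_1\le s\le\min(s_1+r/2\delta',C)$.

\emph{Proof.} We use a barrier of the Fife-McLeod type \cite{fm}. Let $\kappa$ be the static kink, $\kappa''+F(\kappa)=0$, which increases from $-1$ to $1$. Let $\rho(X)$ be smooth and equal to $|X-X_1|$ for $|X-X_1|\ge1$. Put
\begin{equation}
P=\kappa\big(r/\alpha-\delta'(T-T_1)-\rho(X)\big)-\eta .
\end{equation}
Where $\rho$ is smoothed, the argument of $\kappa$ tends to infinity. Hence
\begin{equation}
\mathcal R[P]=-\delta'\kappa'+F(\kappa)-F(\kappa-\eta)+o(1).
\end{equation}
Where $|\kappa|\ge0.95$ we have $F(\kappa)-F(\kappa-\eta)\le-\eta$, since $F'\le-1$ for $|p|\ge0.9$. Elsewhere $\kappa'$ is bounded below and this difference is $O(\eta)$. For $\eta\ll\delta'$ we obtain $\mathcal R[P]\le-\eta/2$, so $P$ is a lower barrier.

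By the hypothesis and Eq.~(\ref{apriori}), $P<p$ in the initial time layer and wherever $|\xi-\xi_1|\ge2r$. Lemma 1 excludes a first contact elsewhere. \hfill$\square$

\subsection*{Proof of the theorem}

Use the variables $\tilde\xi=h^2\xi$ and $\tilde s=h^2(s+\ln h)$, and rescale $\sigma$ and $A_\pm^v$ like $s$. We need one probabilistic fact. With probability arbitrarily close to one for large $C$, the values $\tilde A^v_\pm(\tilde\xi)$ and their minimizers are bounded by $C$, for all $|\tilde\xi|\le R$ and $1\le v\le2$.

In case (a) this holds because $G$ takes both signs and grows at most logarithmically.

In case (b) we use the classical Poisson limit for smooth stationary Gaussian processes whose covariance is $o(1/\ln y)$ \cite{llr}. It states that the normalized high maxima and deep minima converge to two independent Poisson processes. With our choice of $h$, the points $(\tilde\xi,\tilde\sigma)$ of each sign have limiting intensity
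\begin{equation}\label{poisson}
\tfrac12e^{\tilde\sigma}\,d\tilde\sigma\,d\tilde\xi .
\end{equation}
This bounds $\tilde A^v_\pm$ from above. By Rice's formula, a unit interval of $\tilde\xi$ contains a point with $\tilde\sigma\le-j$ with probability at most $Ce^{-j}$, for all $j\ge0$. Summing over intervals bounds $\tilde A_\pm^v$ from below and excludes distant minimizers. In particular $0\le\tilde A_\pm-\tilde A^v_\pm\le C\delta$ in both cases.

We may assume $\gamma\le1$, and we choose $\delta$ with $C\delta\ll\gamma$. Recall that $\omega h^2\to0$. The first line of Eq.~(\ref{thm}) follows from the linear stage for $s\le s_0$, and from Lemma 2 afterwards.

Now suppose that $\tilde A_+(\tilde\xi)+\gamma\le\tilde A_-(\tilde\xi)$, and let $\tilde\xi_1$ be a minimizer for $\tilde A_+^v(\tilde\xi)$. The triangle inequality gives
\begin{equation}
\tilde A^v_+(\tilde\xi_1)=\tilde\sigma(\tilde\xi_1),\qquad \tilde A_-^v(\tilde\xi_1)\ge\tilde\sigma(\tilde\xi_1)+\gamma/2 .
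\end{equation}
By Lemma 3, $p\ge1/2$ at a point within $o(1)$ of $(\tilde\xi_1,\tilde\sigma(\tilde\xi_1))$.

Join this point to any point of the square of half-side $\gamma/10$ centered at $(\tilde\xi,\tilde A_+(\tilde\xi)+\gamma/2)$. The segment has speed at most $1-\delta$. At its end $\tilde A^v_--\tilde s\ge\gamma/5$. The same bound holds along the whole segment, since $\tilde A^v_-$ is Lipschitz with constant $1/v$. Lemma 4 gives $p\ge1-\eta$ on the square.

Apply Lemma 5 with $r=\gamma/(20h^2)$ and $\delta'$ small in terms of $\gamma$, $S$ and $C$. It gives $p\ge1-2\eta$ at $\tilde\xi$ up to $\tilde s=S$. Since $\eta$ is arbitrary, Eq.~(\ref{apriori}) and $Z=o(c)$ yield the second line of Eq.~(\ref{thm}). The other sign is symmetric. \hfill$\square$

\subsection*{The crossover function}

For an interval $I$ between consecutive zeros of $G$, let $A_I$ be the minimum (\ref{arrival}) restricted to $I$. Only finitely many intervals compete on a bounded set.

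If $I$ lies to the left of $I'$, then $A_I-A_{I'}$ is nondecreasing. Indeed, both are $1$-Lipschitz, $A_I$ has slope $1$ to the right of $I$, and $A_{I'}$ has slope $-1$ to the left of $I'$. If the difference vanished on an interval, one of the functions $|G(y)|e^{\pm y/\lambda}$ would have two local maxima of equal height. That imposes three nondegenerate Gaussian conditions on two points, which has probability zero by Bulinskaya's lemma \cite{aw}.

So $A_+-A_-$ has locally finitely many zeros, and by stationarity none lies at a given grid point almost surely. The grid count therefore converges to the number of sign changes of $A_+-A_-$.

The sets on which a single $A_I$ is smallest are intervals, ordered like the $I$. Such a set, if nonempty, contains the minimizers of its points by the triangle inequality. It is thus nonempty exactly when Eq.~(\ref{survive}) holds. The ergodic theorem now gives Eq.~(\ref{cross}).

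Condition (\ref{survive}) becomes stricter as $\lambda$ grows, and deleting entries from a sequence of signs cannot add sign changes. Hence $N$ is nonincreasing, and $N\le1/\pi$ by Rice's formula.

For small $\lambda$, let $y$ be the highest point of $|G|$ in an interval that does not survive. Then $G'(y)=0$. The failure of Eq.~(\ref{survive}) and Taylor's formula give
\begin{equation}\label{dom}
|G(y)|\le C\lambda^2\sup_{y'}|G''(y')|e^{-|y-y'|}.
\end{equation}
We count these points by the Kac-Rice formula \cite{aw}, with $G(y)/\lambda^2$ as the integration variable. Equation (\ref{dom}) justifies dominated convergence, because the supremum has Gaussian tails.

On the scale $\lambda$ the process becomes a parabola proportional to $y^2-r^2$, with $r^2=2|G/G''|$. The interval $(-r,r)$ is lost when
\begin{equation}
r^2<\max_{y>r}\,(y^2-r^2)e^{-y/\lambda}.
\end{equation}
Write the maximizer as $y=\lambda(2+w_0)$. Stationarity gives $r^2=\lambda^2w_0(2+w_0)$, and equality above gives $w_0e^{w_0}=2e^{-2}$.

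The joint density of $(G,G')$ at the origin is $1/2\pi$, and $\langle G''^2\,|\,G=0\rangle=2$. Lost intervals thus have density
\begin{equation}
\frac1{2\pi}\Big\langle|G''|\cdot\tfrac12|G''|\lambda^2w_0(2+w_0)\,\Big|\,G=0\Big\rangle+o(\lambda^2)=\frac{w_0(2+w_0)}{2\pi}\lambda^2+o(\lambda^2).
\end{equation}
Their neighbors have heights of order one and survive with conditional probability tending to one. Each loss then removes two kinks, which proves Eq.~(\ref{small}).

\subsection*{Number of defects generated by rare peaks}

In case (b), the Poisson limit and the exclusion of distant minimizers show that $\tilde A_\pm$ converge jointly in law to the arrival times from the seeds (\ref{poisson}). These seeds have total intensity $e^{\tilde\sigma}d\tilde\sigma\,d\tilde\xi$ and independent fair signs.

In the coordinates $E_\pm=e^{(\tilde\sigma\pm\tilde\xi)/2}$ the seeds form a uniform Poisson process in a quadrant. A seed survives exactly when no other seed has both coordinates smaller. The survivors are thus the successive record minima of $E_-$ as $E_+$ increases. The values of $E_+$ at these records form a Poisson process of intensity $dE_+/E_+$ \cite{resnick}. So the values of $\tilde\sigma+\tilde\xi$ at the survivors are Poisson with rate $1/2$.

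Consecutive survivors differ in sign independently with probability $1/2$. Each resulting kink forms on the left-moving front of the survivor to its right, along which $\tilde s+\tilde\xi$ is constant. The values of $\tilde s+\tilde\xi$ at kink formation are therefore Poisson with rate $1/4$.

The kinks in $0\le\tilde\xi\le R$ correspond to the points of this process in $[\tilde A(0),R+\tilde A(R)]$, where $\tilde A=\min(\tilde A_+,\tilde A_-)$. Since ${\rm Prob}(\tilde A>\tilde s)=\exp(-2e^{\tilde s})$, the two end corrections have second moments bounded in $R$. The mean and the variance of the kink number are thus both $R/4+o(R)$.

One unit of $\tilde\xi$ is a length $c/(h^2a_*)$. Hence $n\simeq h^2a_*/4c$, which is Eq.~(\ref{half}).

\end{document}
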